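\documentclass[a4paper,11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\refset}{\noindent \hangindent=10pt \hangafter=1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent #1}

\begin{document}
\begin{center}
{\Large A Short Proof of the Minimax Property} \\
{\Large of Latent Information Priors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
\begin{center}
{\bf Summary}
\end{center}

Prediction under the Kullback-Leibler risk is considered for compact submodels of a multinomial model.
Komaki (2011) proved that a minimax predictive density arises as a limit of Bayesian predictive densities
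whose priors converge to a latent information prior.
He also proved that limits of Bayesian predictive densities are essentially complete.
Both theorems are derived here, under the original assumptions, from one elementary lemma.
The difficulty is that an optimal prior may give probability zero to some values of the data.
It is removed by adding to the objective function $\ep$ times the logarithm of the smallest marginal probability of the data.
The maximizer then satisfies the desired risk inequality with error at most $\ep$, uniformly in the parameter.
No minimax theorem and no derivative of the mutual information is used.

\section{\normalsize Introduction}

We study the prediction of a future observable $y$ from data $x$,
where $x$ and $y$ range over finite sets $\cX$ and $\cY$ and may be dependent.
Their joint distribution $p_\theta = (p(x,y|\theta))_{x,y}$ is indexed by $\theta \in \Theta$.
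As in Komaki (2011), $\theta$ is identified with $p_\theta$,
so that $\Theta$ is a subset of the probability simplex on $\cX \times \cY$.

A predictive density $q$ assigns a probability distribution $q(\cdot\,;x)$ on $\cY$ to each $x \in \cX$.
Its risk is
\[
R(\theta,q) = \sum_{x,y} p(x,y|\theta) \log \frac{p(y|x,\theta)}{q(y;x)} \in [0,\infty].
\]
In all such sums, a term with weight zero is zero, and $-\log 0 = \infty$.
For a prior $\pi$, write $p_\pi(x,y) = \int p(x,y|\theta) \dd\pi(\theta)$ and $p_\pi(x) = \sum_y p_\pi(x,y)$.
When $p_\pi(x) > 0$ for all $x$, the Bayesian predictive density is
\[
q_\pi(y;x) := p_\pi(x,y)/p_\pi(x).
\]

The main theorem of Komaki (2011), Theorem 2 below, states that some limit $\lim_n q_{\pi_n}$ is minimax,
with $\pi_n$ converging to a maximizer of the conditional mutual information between $\theta$ and $y$ given $x$.
Its companion, Theorem 1 below, states that every predictive density is matched or improved by a limit of Bayesian ones.
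Limits appear because $q_\pi(\cdot\,;x)$ is undefined when $p_\pi(x) = 0$.

The original proof optimizes over the classes of priors $\mu/n + (1-1/n)\nu$, with $\mu$ fixed.
It establishes two lemmas on these classes, selects a subsequence with a growth condition,
and differentiates along a path built from two consecutive optimizers.
It then passes to the limit term by term, according to the zeros of the limiting distribution.
This is done once for each theorem.
Koyama, Matsuda, and Komaki (2017) obtained quantum analogues,
which Quadeer, Tomamichel, and Ferrie (2019) extended to Bregman divergences by the same scheme.

Short arguments are known when vanishing marginals do not arise.
Without data, the problem is the redundancy-capacity theorem;
see Gallager (1979), Davisson and Leon-Garcia (1980), and Haussler (1997).
With data, Bondaschi and Gastpar (2025) differentiate along the segment from an optimal prior to a point mass.
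Their predictor is defined only when that prior has positive marginals, which is the case of part 2) of Theorem 2.
Kamiya (2026) uses the same segment to prove a counterpart of Theorem 1 for $\alpha$-divergences and strictly positive models.
Bondaschi and Gastpar (2026), following Haussler, identify the minimax risk with the supremum of the conditional mutual information
for general parameter sets; their statement does not include approximation by Bayesian predictive densities.
For general complete class theorems, which we do not use, see Wald (1950) and Brown, George, and Xu (2008).

Our proof combines two familiar devices.
One is the segment argument, in the derivative-free form that compares two Bayes risks;
see Tops{\o}e (1979), Gr\"{u}nwald and Dawid (2004), and Proposition 7.1 of Kamiya (2026).
The other is the logarithmic barrier of constrained optimization (Fiacco and McCormick, 1968);
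our error term $\ep$ is analogous to the duality gap in Section 11.2 of Boyd and Vandenberghe (2004).
What we add is the observation that a barrier on $\min_x p_\pi(x)$
lets the segment argument prove the full theorems, including the case of vanishing marginals.

Section 2 contains the lemma and the complete class theorem.
Section 3 contains the minimax theorem, whose proof needs only the lemma with $g = 0$.
Section 4 gives an example and returns to the original construction.

\section{\normalsize Essential completeness of limits of Bayesian predictive densities}

The assumptions are those of Komaki (2011).

\head{Assumption 1.} The set $\Theta$ is compact.

\head{Assumption 2.} Each $x \in \cX$ has positive probability under some $\theta \in \Theta$.

\vspace{0.4cm}
Let $\cP$ be the set of priors with the weak topology,
and let $\cQ \subset [0,1]^{\cX \times \cY}$ be the set of predictive densities.
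Both are compact and metrizable.
For $\cP$, this is the standard fact that the Borel probability measures on a compact metric space
form a compact metrizable space (Parthasarathy, 1967, Chapter II, Theorem 6.4).
Put
\[
m(\pi) := \min_x p_\pi(x), \qquad \cP_+ := \{\pi \in \cP \mid m(\pi) > 0\}.
\]
By Assumption 2, $\cP_+$ contains an average of finitely many point masses $\delta_\theta$, so it is not empty.

The conditional entropy
$H(p) := -\sum_{x,y} p(x,y) \log p(x,y) + \sum_x p(x) \log p(x)$
is a continuous function on the simplex, and
\begin{equation}
R(\theta,q) = -H(p_\theta) - \sum_{x,y} p(x,y|\theta) \log q(y;x). \label{risk}
\end{equation}
Define
\[
I(\pi) := H(p_\pi) - \int H(p_\theta) \dd\pi(\theta), \qquad
D_q(\pi) := \sum_{x,y} p_\pi(x,y) \log \frac{p_\pi(x,y)}{p_\pi(x) q(y;x)}.
\]
The functions $m$ and $I$ are continuous on $\cP$.
By \eqref{risk}, $R(\theta,\cdot)$ is a continuous map from $\cQ$ to $[0,\infty]$,
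and $R(\cdot,q)$ is finite and continuous if $q$ has no zeros.

Integrating \eqref{risk} gives the well-known decomposition
\begin{equation}
\int R(\theta,q) \dd\pi(\theta) = I(\pi) + D_q(\pi). \label{decomp}
\end{equation}
Since $D_q(\pi)$ is the Kullback-Leibler divergence between the distributions $p_\pi(x,y)$ and $p_\pi(x)q(y;x)$,
it is nonnegative and vanishes exactly when they coincide.
Thus, as in Aitchison (1975),
\begin{equation}
I(\pi) \le \int R(\theta,q) \dd\pi(\theta), \quad \mbox{with equality if $\pi \in \cP_+$ and $q = q_\pi$.} \label{bayes}
\end{equation}

\head{Lemma 1.}
Let $g : \Theta \to [0,\infty]$ be measurable, let $J(\pi) := I(\pi) - \int g \, \dd\pi$, and let $\ep \ge 0$.
If $\pi$ maximizes $J + \ep \log m$ on $\cP_+$ and $J(\pi)$ is finite, then
\begin{equation}
R(\theta,q_\pi) \le g(\theta) + J(\pi) + \ep \qquad (\theta \in \Theta). \label{key}
\end{equation}
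Such a prior exists whenever $\ep > 0$ and $g$ is finite and continuous.

\head{Proof.}
Fix $\theta$ with $g(\theta) < \infty$, and put $\pi_t := (1-t)\pi + t\delta_\theta$ for $0 < t < 1$.
Since $m(\pi_t) \ge (1-t) m(\pi) > 0$, the maximality of $\pi$ gives
\[
J(\pi_t) \le J(\pi) - \ep \log(1-t).
\]
Applying \eqref{bayes} to $\pi_t$ and then to $\pi$, we have
\[
I(\pi_t) = (1-t) \int R(\theta',q_{\pi_t}) \dd\pi(\theta') + t R(\theta,q_{\pi_t})
\ge (1-t) I(\pi) + t R(\theta,q_{\pi_t}),
\]
and hence
\[
J(\pi_t) \ge (1-t) J(\pi) + t \{ R(\theta,q_{\pi_t}) - g(\theta) \}.
\]
The two bounds on $J(\pi_t)$ yield
\[
R(\theta,q_{\pi_t}) \le g(\theta) + J(\pi) - \ep \, \frac{\log(1-t)}{t}.
\]
As $t \downarrow 0$, we have $q_{\pi_t} \to q_\pi$ because $m(\pi) > 0$, and \eqref{key} follows.

For the last assertion, maximize the continuous function $m^\ep e^J$ on the compact set $\cP$.
It is positive exactly on $\cP_+$, so the maximizer lies in $\cP_+$ and maximizes $J + \ep \log m$ there.
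\qed

\head{Theorem 1 (Komaki, 2011).}
Let $q$ be a predictive density.
\begin{itemize}
\item[1)]
There is a convergent sequence of priors $\pi_n \in \cP_+$ such that $q_\infty = \lim_n q_{\pi_n}$ exists
and $R(\theta,q_\infty) \le R(\theta,q)$ for all $\theta \in \Theta$.
\item[2)]
If $\hat\pi$ minimizes $D_q$ on $\cP$ and belongs to $\cP_+$,
then $R(\theta,q_{\hat\pi}) \le R(\theta,q)$ for all $\theta \in \Theta$.
\end{itemize}

\head{Proof.}
1)~ The predictive densities $r_n := (1-1/n) q + 1/(n|\cY|)$ have no zeros and converge to $q$.
Apply Lemma 1 with $g = R(\cdot,r_n)$ and $\ep = 1/n$.
Here $J = -D_{r_n} \le 0$ by \eqref{decomp}, so we obtain $\pi_n \in \cP_+$ with
\[
R(\theta,q_{\pi_n}) \le R(\theta,r_n) + 1/n \qquad (\theta \in \Theta).
\]
Pass to a subsequence along which $(\pi_n,q_{\pi_n})$ converges in $\cP \times \cQ$,
and use the continuity of $R(\theta,\cdot)$ on both sides.

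\vspace{0.2cm}
\noindent
2)~ If $D_q(\hat\pi) = \infty$, then $R(\theta,q) = D_q(\delta_\theta) = \infty$ for all $\theta$, and the claim is trivial.
Otherwise, apply Lemma 1 to $\hat\pi$ with $g = R(\cdot,q)$ and $\ep = 0$, for which $J = -D_q \le 0$.
\qed

\section{\normalsize Minimax prediction based on latent information priors}

The quantity $I(\pi)$ is the conditional mutual information between $\theta$ and $y$ given $x$,
written $I_{\theta,y|x}(\pi)$ by Komaki (2011).
Its maximizers on $\cP$ are the latent information priors.
A predictive density is minimax if it minimizes $\bar{R}(q) := \sup_\theta R(\theta,q)$ on $\cQ$.
By \eqref{bayes},
\begin{equation}
I(\pi) \le \bar{R}(q) \qquad (\pi \in \cP,~ q \in \cQ). \label{weak}
\end{equation}

\head{Theorem 2 (Komaki, 2011).}
\begin{itemize}
\item[1)]
There is a sequence of priors $\pi_n \in \cP_+$ such that
$\pi_n$ converges to a latent information prior $\pi_\infty$
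and $q_{\pi_n}$ converges to a minimax predictive density $q_\infty$.
\item[2)]
If a latent information prior $\hat\pi$ belongs to $\cP_+$, then $q_{\hat\pi}$ is minimax.
\end{itemize}

\head{Proof.}
1)~ Lemma 1 with $g = 0$ and $\ep = 1/n$ provides a maximizer $\pi_n \in \cP_+$ of $I + n^{-1} \log m$, and
\begin{equation}
R(\theta,q_{\pi_n}) \le I(\pi_n) + 1/n \qquad (\theta \in \Theta). \label{rate}
\end{equation}
Pass to a subsequence along which $(\pi_n,q_{\pi_n})$ converges, say to $(\pi_\infty,q_\infty)$.
The continuity of $R(\theta,\cdot)$ and $I$ gives $\bar{R}(q_\infty) \le I(\pi_\infty)$.
Together with \eqref{weak}, this shows that
\[
I(\pi) \le \bar{R}(q_\infty) \le I(\pi_\infty) \le \bar{R}(q) \qquad (\pi \in \cP,~ q \in \cQ).
\]
Hence $\pi_\infty$ maximizes $I$ and $q_\infty$ minimizes $\bar{R}$.

\vspace{0.2cm}
\noindent
2)~ Lemma 1 with $g = 0$ and $\ep = 0$ gives $\bar{R}(q_{\hat\pi}) \le I(\hat\pi)$.
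By \eqref{weak}, $q_{\hat\pi}$ is minimax.
\qed

\vspace{0.4cm}
The proof also shows that the minimax risk equals $\max_\pi I(\pi)$.
By \eqref{rate}, the maximum risk of $q_{\pi_n}$ exceeds this value by at most $1/n$, whatever the model.
Moreover, the limiting prior can be prescribed.

\head{Corollary 1.}
Every latent information prior $\hat\pi$ is the limit of priors $\rho_n \in \cP_+$
for which $q_{\rho_n}$ converges to a minimax predictive density.

\head{Proof.}
Take $\pi_n$ and $q_\infty$ from Theorem 2.
By \eqref{decomp}, $I(\hat\pi) + D_{q_\infty}(\hat\pi) \le \bar{R}(q_\infty) = I(\hat\pi)$.
Thus $D_{q_\infty}(\hat\pi) = 0$, that is, $p_{\hat\pi}(x,y) = p_{\hat\pi}(x) q_\infty(y;x)$.
Put $\rho_n := (1-1/n)\hat\pi + \pi_n/n \in \cP_+$, so that $\rho_n \to \hat\pi$.
Then $q_{\rho_n}(y;x)$ is a weighted average of $q_\infty(y;x)$ and $q_{\pi_n}(y;x)$,
and therefore converges to $q_\infty(y;x)$.
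\qed

\section{\normalsize An example and discussions}

One might try to prove Theorem 2 by mixing a latent information prior with a small multiple of an arbitrary prior in $\cP_+$.
The following example shows that this fails.

\head{Example 1.}
Let $\cX = \cY = \{0,1\}$.
Listing the probabilities of $(x,y) = (0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ in this order, let $\Theta$ consist of
\[
\theta_1 = (1,0,0,0), \quad \theta_2 = (0,1,0,0), \quad
\theta_3 = (\tfrac12,0,\tfrac12,0), \quad \theta_4 = (0,0,\tfrac15,\tfrac45).
\]
We have $H(p_\pi) \le \log 2$, and $H(p_\theta) > 0$ only for $\theta = \theta_4$.
So $I(\pi) \le \log 2$, with equality exactly when $\pi(\{\theta_4\}) = 0$ and $p_\pi(x,0) = p_\pi(x,1)$ for both values of $x$.
These conditions force $\pi(\{\theta_3\}) = 0$.
The unique latent information prior is therefore $\hat\pi = (\delta_{\theta_1} + \delta_{\theta_2})/2$,
which gives probability zero to $x = 1$, and the minimax risk is $\log 2$.

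Let $\mu$ be uniform on $\Theta$.
The Bayesian predictive densities for $(1-1/n)\hat\pi + \mu/n$ converge to the predictive density $q$
with $q(0;0) = 1/2$ and $q(0;1) = 7/15$.
It is not minimax, because $R(\theta_3,q) = \frac12 \log 2 + \frac12 \log \frac{15}{7} > \log 2$.
\qed

\vspace{0.4cm}
The vanishing part of the prior thus has to be chosen with care, and the barrier makes this choice.
It keeps every marginal probability positive.
Yet moving a fraction $t$ of the mass to any point lowers it by at most $-\ep \log(1-t)$, however small $m(\pi)$ is.
Hence the error in \eqref{key} is uniform, and the zeros of the limiting distribution never have to be examined.

The same comparison also justifies the particular priors used in the original proof of Theorem 2.
Fix $\mu \in \cP_+$ and $n \ge 2$, and let $\pi$ maximize $I$ on the convex set $\{\mu/n + (1-1/n)\nu \mid \nu \in \cP\}$.
This set contains $\pi_t := (1-t)\pi + t\{\mu/n + (1-1/n)\delta_\theta\}$.
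By \eqref{bayes} and $R \ge 0$,
\[
I(\pi) \ge I(\pi_t) \ge (1-t) I(\pi) + t(1-1/n) R(\theta,q_{\pi_t}).
\]
Subtracting $(1-t)I(\pi)$, dividing by $t$, and letting $t \downarrow 0$ gives $(1-1/n) R(\theta,q_\pi) \le I(\pi)$.
This inequality can replace \eqref{rate} in the proof of Theorem 2.

The finiteness of $\cX$ and $\cY$ enters through the barrier, the compactness of $\cQ$, and the continuity of $H$.
Infinite sample spaces would need further conditions and are not treated here.

\vspace{0.5cm}
\begin{center}
References
\end{center}

{\small

\refset
Aitchison, J.~(1975). Goodness of prediction fit. {\it Biometrika}, {\bf 62}, 547--554.

\refset
Bondaschi, M.~and Gastpar, M.~(2025). The conditional regret-capacity theorem for batch universal prediction.
{\it 2025 IEEE Information Theory Workshop}. arXiv:2508.10282.

\refset
Bondaschi, M.~and Gastpar, M.~(2026). Batch universal prediction via conditional additive smoothing. arXiv:2610.41859.

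\refset
Boyd, S.~and Vandenberghe, L.~(2004). {\it Convex Optimization}. Cambridge University Press, Cambridge.

\refset
Brown, L.~D., George, E.~I., and Xu, X.~(2008). Admissible predictive density estimation.
{\it Annals of Statistics}, {\bf 36}, 1156--1170.

\refset
Davisson, L.~and Leon-Garcia, A.~(1980). A source matching approach to finding minimax codes.
{\it IEEE Transactions on Information Theory}, {\bf 26}, 166--174.

\refset
Fiacco, A.~V.~and McCormick, G.~P.~(1968).
{\it Nonlinear Programming: Sequential Unconstrained Minimization Techniques}. Wiley, New York.

\refset
Gallager, R.~(1979). Source coding with side information and universal coding.
Technical Report LIDS-P-937, M.I.T.

\refset
Gr\"{u}nwald, P.~D.~and Dawid, A.~P.~(2004).
Game theory, maximum entropy, minimum discrepancy and robust Bayesian decision theory.
{\it Annals of Statistics}, {\bf 32}, 1367--1433.

\refset
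Haussler, D.~(1997). A general minimax result for relative entropy.
{\it IEEE Transactions on Information Theory}, {\bf 43}, 1276--1280.

\refset
Kamiya, K.~(2026). Bayes prior selection by alpha divergence.
Revised version of a 2013 Master's thesis, Kyoto University. arXiv:2612.19966.

\refset
Komaki, F.~(2011). Bayesian predictive densities based on latent information priors.
{\it Journal of Statistical Planning and Inference}, {\bf 141}, 3705--3715.
Theorem numbers and descriptions of proofs refer to the 2010 preprint, arXiv:1009.5072.

\refset
Koyama, T., Matsuda, T., and Komaki, F.~(2017).
Minimax estimation of quantum states based on the latent information priors. {\it Entropy}, {\bf 19}, 618.

\refset
Parthasarathy, K.~R.~(1967). {\it Probability Measures on Metric Spaces}. Academic Press, New York.

\refset
Quadeer, M., Tomamichel, M., and Ferrie, C.~(2019).
Minimax quantum state estimation under Bregman divergence. {\it Quantum}, {\bf 3}, 126.

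\refset
Tops{\o}e, F.~(1979). Information-theoretical optimization techniques. {\it Kybernetika}, {\bf 15}, 8--27.

\refset
Wald, A.~(1950). {\it Statistical Decision Functions}. Wiley, New York.

}
\end{document}
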